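\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\it Proof:} }
\title{On framed instantons for measurable Hermitian metrics and their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $S$ be a smooth projective surface and $F\subset S$ a smooth connected curve with $F^2>0$. We give $S\setminus F$ any measurable Hermitian conformal structure of bounded distortion relative to a cone. For every compact Lie group we show that the moduli space of framed instantons is real-analytically isomorphic to the moduli space of holomorphic bundles framed along $F$, with real-analytic dependence on the metric. For unitary groups we identify the Uhlenbeck completion with a proper quotient of the moduli space of framed torsion free sheaves. No unbounded growth of the distortion can be allowed. Matuschke's theorem is the case of the group $U(N)$ and a surface of degree one in a twistor space.
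\end{abstract}

\section{Introduction}

Let $\pi:P\to M$ be the twistor fibration of a compact self-dual four-manifold, and let $S\subset P$ be a surface of degree one containing a twistor fibre $F$. Then $S$ is a blown-up plane, $F$ is a line, and $\pi$ identifies $S\setminus F$ with the complement of a point in $M$. A $U(N)$-instanton framed at this point determines a holomorphic bundle on $S$ trivialised along $F$. This is a bijection on isomorphism classes, by Donaldson \cite{D1} for $S^4$, King \cite{Ki} for one blow-up and Buchdahl \cite{Bu} in general. Buchdahl allows any smooth metric on $M$ compatible with the complex structure. Matuschke \cite{Ma} proved by deformation theory on $P$ that in the self-dual case the bijection is an isomorphism of real-analytic moduli spaces.

Bando \cite{Ba} obtained the bijection for K\"ahler metrics which are conical along a smooth divisor with positive normal bundle, and Eyssidieux and Sala \cite{ES} carried it over to orbifolds. Bruzzo and Markushevich \cite{BM} constructed quasi-projective moduli spaces of sheaves framed along a big and nef curve. With Tikhomirov \cite{BMT} they constructed an algebraic compactification of Uhlenbeck type, which is compared with framed ideal instantons through a set-theoretic stratification. For smooth metrics on compact manifolds, the comparison of analytic structures is treated in \cite{LT} and that of the compactifications in \cite{Li}, \cite{Mo}, \cite{BTT}, \cite{GSTW}. See \cite{LiT} for parabolic bundles.

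We take any smooth projective surface $S$, any smooth connected curve $F\subset S$ with $F^2>0$, any compact Lie group $K$ and any flat $K$-bundle on $F$ as framing. The metric on $S\setminus F$ only has to be Hermitian and, up to a conformal factor, bounded above and below by a cone metric. It need not be self-dual, K\"ahler or continuous, and it need not converge at infinity. We prove the following.
\begin{enumerate}
\item The moduli space of framed instantons is isomorphic, as a possibly singular and non-reduced real-analytic space, to the moduli space of framed holomorphic $K^{\CC}$-bundles. The instanton depends real-analytically on the metric in the $L^\infty$-norm (Theorem \ref{main}).
\item For $K=U(N)$ the moduli space of framed torsion free sheaves maps continuously and properly onto the space of framed ideal instantons. The topology of the Uhlenbeck completion is therefore determined by the framed sheaves and is independent of the metric (Theorem \ref{uhl}).
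\item The correspondence fails for smooth metrics on $\CC^2$ whose distortion tends to infinity as slowly as one wishes (Proposition \ref{sharp}).
\end{enumerate}

Section 1 solves the instanton equation in every complex gauge orbit. The Laplace operator is not of divergence form and has measurable coefficients. In complex dimension two it nevertheless satisfies $L^p$-estimates for $p$ near $2$. We obtain them by the perturbation argument used for the Beltrami equation \cite{AB}, which Donaldson and Sullivan \cite{DS} introduced into gauge theory. Section 2 extends the holomorphic structures over $F$, compares the moduli spaces and their completions, and returns to the twistor case.

\section{The instanton equation for measurable metrics}

\subsection{Framed connections}

Throughout, $S$ is a smooth connected projective surface, $F\subset S$ is a smooth connected curve with $F^2>0$, and $X=S\setminus F$. We fix a compact Lie group $K\subset U(N)$ with complexification $G\subset GL_N$, and a flat $K$-bundle $\Gamma$ on $F$. The associated holomorphic bundles are also written $\Gamma$.

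Choose a metric on $\cO(F)$ whose curvature is positive on $F$, and let $r$ be the norm of the canonical section. After multiplying the metric by $e^{-Cr^2}$, the curvature is positive definite near $F$. With a K\"ahler form $\omega_S$ on $S$ we put
\[ t=-\log r,\qquad \omega_0=\omega_S+i\partial t\wedge\db t .\]
If $(w,\zeta)$ are local coordinates with $F=\{w=0\}$, then $\omega_0$ is uniformly equivalent to the Euclidean metric in $(\log w,\zeta)$, with bounded derivatives. So $\omega_0$ is cylindrical and $r^{-2}\omega_0$ is conical. Every $x\in X$ is the centre of a holomorphic chart $\{|z|<2\}$ in which such bounds hold uniformly in $x$. We write $B_x=\{|z|<1\}$.

A measurable real $(1,1)$-form $\omega$ on $X$ is {\it admissible} if
\[ \kappa^{-1}\omega_0\le\omega\le\kappa\,\omega_0\quad\mbox{almost everywhere} \]
for some $\kappa>1$. Anti-self-duality is conformally invariant, so this covers all Hermitian conformal structures of bounded distortion. We fix $\kappa$. When $\omega$ varies, it does so in the interior of this subset of $L^\infty$.

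Let $2<p\le p_0<4$ and $0<\delta\le\delta_0<1$, where $p_0$ and $\delta_0$ will be chosen in Lemmas \ref{local} and \ref{max}. For $k=0,1,2$ let $\cW^k$ be the Banach space of sections with finite norm
\[ \|f\|_k=\sup_{x\in X}\ r(x)^{-\delta}\|f\|_{W^{k,p}(B_x)} .\]
Elements of $\cW^2$ are continuous on $S$ and are $O(r^\delta)$. We use $W^{1,p}\subset L^{2p}$ and the Gagliardo--Nirenberg inequality on a ball,
\begin{equation}\label{GN}
\|\nabla f\|_{L^{2p}}^2\le C\,\|f\|_{L^\infty}\|f\|_{W^{2,p}} .
\end{equation}

Let $Q$ be a smooth $K$-bundle on $S$ with an identification $Q|_F=\Gamma$. We take one $Q$ from each isomorphism class. Let $A_*$ be a smooth connection on $Q$ which restricts to the flat connection on $F$. We put
\[ \cA=A_*+\cW^1(T^*X\otimes\ad Q). \]
This space does not depend on $A_*$, and the curvature $\Theta_A$ of $A\in\cA$ lies in $\cW^0$. Let $\cG\subset\cG^c$ be the Banach Lie groups of $K$- and $G$-gauge transformations in $1+\cW^2$. Passing to $(0,1)$-parts makes $\cA$ a complex affine space. The group $\cG^c$ acts holomorphically by $\db_{gA}=g\db_Ag^{-1}$.

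A {\it framed instanton} is an $A\in\cA$ which is anti-self-dual for $\omega$, that is
\begin{equation}\label{asd}
\Theta_A^{0,2}=0,\qquad \Theta_A\wedge\omega=0 .
\end{equation}
We call $A$ {\it integrable} if the first equation holds. A {\it family} of framed instantons over a real-analytic space $T$ is given locally by real-analytic maps $T\to\cA$ satisfying (\ref{asd}), up to real-analytic maps $T\to\cG$. Letting $Q$ vary, we obtain a functor $\cI_\omega$. The set of its points carries the quotient topology.

\subsection{The Laplace operator}

Define $\Lambda$ by $\alpha\wedge\omega=(\Lambda\alpha)\,\omega_0^2$, and put
\[ L=i\Lambda\partial\db,\qquad
\Delta_A=\tfrac i2\Lambda(\partial_A\db_A-\db_A\partial_A),\qquad
m(A)=i\Lambda\Theta_A .\]
In a chart $Lf=\sum a^{j\bar k}f_{j\bar k}$, with a measurable, bounded and uniformly positive Hermitian matrix $a$. None of these operators involves a derivative of $\omega$.

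\begin{lemma}\label{local}
There is a $p_0>2$ such that for $2<p\le p_0$ the following holds in all charts, uniformly in $\omega$.

(a) $\|f\|_{W^{2,p}}\le C\|Lf\|_{L^p}$ for $f\in W^{2,p}$ with compact support.

(b) Let $U$ be open and $f\in W^{2,p}_{loc}(U)\cap C^0(\bar U)$ with $Lf\ge-\varphi$. Then
$\sup_Uf\le\sup_{\partial U}f+C\|\varphi\|_{L^p(U)}$.
\end{lemma}

\pf Dividing $L$ by a function, we may assume $a=1+a'$, where $a'$ is trace free with eigenvalues of modulus at most $k<1$. Extend $a'$ by zero to $\CC^2$. Let $\tau$ be the trace and $H$ the trace free part of $(f_{j\bar k})$. The symbol of $(f_{j\bar k})$ is a Hermitian $2\times2$ matrix of rank one. Hence $\tau\mapsto\sqrt2H$ is a Calder\'on--Zygmund operator which is an isometry on $L^2$, for the Hilbert--Schmidt norm. By the Riesz--Thorin theorem its norm on $L^p$ is less than $1/k$ for $p$ near $2$. Now
\[ Lf=\tau+\textstyle\sum a'^{j\bar k}H_{j\bar k},\qquad
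|\sum a'^{j\bar k}H_{j\bar k}|\le k\sqrt2\,|H| .\]
So $\tau\mapsto Lf$ is invertible on $L^p$ by a Neumann series. This gives (a). Taking the Newton potential of $\tau$, we also see that $Lv=\varphi$ has a solution in the chart with $\sup|v|\le C\|v\|_{W^{2,p}}\le C'\|\varphi\|_{L^p}$.

For (b) we shrink $U$ slightly, mollify $f$, and then mollify $a$. This changes $f$ arbitrarily little in $C^0$ and $Lf$ arbitrarily little in $L^p$. So we may assume that $f$ and $a$ are smooth and that $\varphi=\max(-Lf,0)$ on $U$. Extend $\varphi$ by zero and take $v$ as above. It is $C^2$ in $U$, and the classical maximum principle applies to $f+v$. $\Box$

\begin{lemma}\label{max}
There is a $\delta_0>0$ such that for $0<\delta\le\delta_0$ the following holds. Let $f$ be continuous on $X$ with $r^{-\delta}f$ bounded above. Suppose that on $\{f>0\}$ we have $f\in W^{2,p}_{loc}$ and $Lf\ge-\varphi$. Then $f\le C\|\varphi\|_0\,r^\delta$.
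\end{lemma}

\pf We have $Lt\ge c>0$ on some set $\{t\ge t_0\}$, because $i\partial\db t$ is positive near $F$. Let $\theta$ be smooth and convex, constant for $t\le t_0$ and equal to $t$ for $t\ge t_0+1$. The open manifold $X$ has a function $u$ without critical points. For large $C$ we have $Le^{Cu}\ge c$ on $\{t\le t_0+1\}$. Let $\chi$ have compact support and equal $1$ near this set. For small $\varepsilon$, the function $\rho=\theta(t)+\varepsilon\chi e^{Cu}$ has bounded gradient and $L\rho\ge c>0$ on $X$. So for all small $\delta$ the function $\psi=e^{-\delta\rho}$ is comparable to $r^\delta$ and satisfies $L\psi\le-c\psi$, with a new $c>0$.

Suppose $\lambda=\sup f/\psi>0$. For $x$ with $f(x)>0$ consider
\[ f_1=f-\lambda\psi+c'\lambda\psi(x)(1-|z|^2)\quad\mbox{on}\quad U=B_x\cap\{f>0\}. \]
For a small $c'>0$, independent of $x$ and $f$, we have $Lf_1\ge-\varphi$ on $U$ and $f_1\le0$ on $\partial U$. Lemma \ref{local}(b), evaluated at $x$, gives
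$f(x)/\psi(x)-\lambda+c'\lambda\le C\|\varphi\|_0$.
Now let $f(x)/\psi(x)$ tend to $\lambda$. $\Box$

\begin{proposition}\label{inv}
On every vector bundle associated to $Q$, the operator $\Delta_A:\cW^2\to\cW^0$ is invertible. Its inverse is bounded uniformly for $A$ in bounded subsets of $\cA$.
\end{proposition}

\pf Where $\xi\ne0$ we have Kato's inequality $L|\xi|\ge-|\Delta_A\xi|$. So Lemma \ref{max} yields
\begin{equation}\label{sup}
|\xi|\le C\|\Delta_A\xi\|_0\,r^\delta,\qquad\mbox{with $C$ independent of $A$.}
\end{equation}
In a chart, (\ref{GN}) gives
\[ \|\Delta_A\xi-L\xi\|_{L^p}\le C(\|\nabla\xi\|_{L^{2p}}+\|\xi\|_{L^\infty})
\le\varepsilon\|\xi\|_{W^{2,p}}+C_\varepsilon\|\xi\|_{L^\infty}, \]
with constants depending on a bound for $\|A-A_*\|_1$. We apply Lemma \ref{local}(a) with a cutoff, take the weighted supremum over all charts and use (\ref{sup}). The result is $\|\xi\|_2\le C\|\Delta_A\xi\|_0$.

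By the method of continuity it remains to prove surjectivity for the smooth pair $(\omega_0,A_*)$. The Dirichlet problem on $\{t<n\}$ has index zero. Lemma \ref{max} applies to $|\xi|$ extended by zero, so this problem is uniquely solvable and its solutions satisfy (\ref{sup}) uniformly in $n$. By the interior estimates a subsequence converges weakly on compact sets to a solution in $\cW^2$. $\Box$

\subsection{Complex gauge orbits}

For $g\in\cG^c$ and $h=g^*g$ we have the usual identity
\[ g^{-1}m(gA)g=m(A)+i\Lambda\db_A(h^{-1}\partial_Ah). \]
Thus the derivative of $m$ in the direction of a Hermitian infinitesimal gauge transformation $\xi$ is $-2\Delta_A\xi$. The identity also gives the pointwise inequalities
\begin{eqnarray}
L\log\tr h&\ge&-|m(A)|-|m(gA)|,\label{simpson}\\
|\Delta_Ah|&\le&C\left(|\nabla_Ah|^2+|m(A)|+|m(gA)|\right).\label{quad}
\end{eqnarray}
For the first, multiply by $h$, take the trace and use the Cauchy--Schwarz inequality, as in \cite{Si}, Lemma 3.1. In the second, $C$ depends on bounds for $h$ and $h^{-1}$. The uniqueness argument below is that of Donaldson \cite{D2}.

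\begin{theorem}\label{orbit}
For every $A\in\cA$ there is a unique $\xi\in\cW^2(i\ad Q)$ with $m(e^\xi A)=0$. It depends real-analytically on $(\omega,A)$. The set $\cN=m^{-1}(0)$ is a real-analytic submanifold, and
\[ \cW^2(i\ad Q)\times\cN\longrightarrow\cA,\qquad(\xi,A)\longmapsto e^\xi A \]
is a real-analytic isomorphism.
\end{theorem}

\pf Suppose $m(A)=m(gA)=0$. By (\ref{simpson}) and Lemma \ref{max} we have $\tr h\le N$, and by symmetry $\tr h^{-1}\le N$. Hence $h=1$ and $g\in\cG$. This proves uniqueness.

For existence consider the ordinary differential equation on $\cG^c$
\begin{equation}\label{ode}
\dot g_s=\xi_sg_s,\qquad \xi_s=\tfrac12\Delta_{g_sA}^{-1}\,m(A),\qquad g_0=1 .
\end{equation}
By Proposition \ref{inv} its right hand side is real-analytic in $(g_s,\omega,A)$. Along a solution we have $m(g_sA)=(1-s)m(A)$. Suppose that the solution exists on $[0,s_0)$ with $s_0\le1$. We show that it has a limit at $s_0$.

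By (\ref{sup}) the $\xi_s$ are uniformly bounded. So the $g_s^{\pm1}$ are bounded, and $h_s=g_s^*g_s$ is Lipschitz in $s$ for the supremum norm. For $s_1\le s<s_0$ put $\eta=h_s-h_{s_1}$. Proposition \ref{inv} for the fixed connection $A$, together with (\ref{quad}) and (\ref{GN}), gives
\[ \|\eta\|_2\le C\sup|\eta|\cdot\|\eta\|_2+C'(s_1), \]
where $C$ does not depend on $s$ or $s_1$. Fix $s_1$ so close to $s_0$ that $C\sup|\eta|\le\frac12$. Then $h_s$, and hence $h_s^{\pm1/2}$, stays bounded in $1+\cW^2$.

Write $g_s=u_sh_s^{1/2}$ with $u_s\in\cG$. The section
\[ \xi'_s=u_s^{-1}\xi_su_s=\tfrac12\Delta_{h_s^{1/2}A}^{-1}\left(u_s^{-1}m(A)u_s\right) \]
is bounded in $\cW^2$ by Proposition \ref{inv}. So $\dot g_s=g_s\,(h_s^{-1/2}\xi'_sh_s^{1/2})$ is a linear equation with bounded coefficient in the Banach algebra $\CC\oplus\cW^2$. Therefore $g_s$ converges in $\cG^c$ as $s\to s_0$.

Thus the solution exists up to $s=1$. It is analytic in the parameters, and $\xi=\frac12\log(g_1^*g_1)$ is the required section. By Proposition \ref{inv} the derivative of $m$ has a bounded right inverse, so $\cN$ is a submanifold. The inverse of the stated map is $A\mapsto(-\xi,e^\xi A)$. $\Box$

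\section{Framed instantons and framed bundles}

\subsection{Extension over the curve at infinity}

A {\it framed $G$-bundle} is a holomorphic $G$-bundle $E$ on $S$ with an isomorphism $E|_F\cong\Gamma$. Framed torsion free sheaves of rank $N$ are defined in the same way, and they are locally free near $F$. The vector bundle $\Gamma$ is semistable and $F$ is big and nef. So by \cite{BM}, Section 3, the framed torsion free sheaves with Chern character $c$ have a quasi-projective fine moduli space $\fM(c)$. Being constructed from a Quot scheme, it also classifies analytic families.

\begin{lemma}\label{rep}
Framed $G$-bundles have a fine moduli space $\cM_G$. It is a closed subscheme of the locally free locus of $\coprod_c\fM(c)$.
\end{lemma}

\pf Embed the affine variety $GL_N/G$ as a closed orbit in a representation $W$. A framed $G$-bundle is a framed vector bundle $E$ with a section of $E(W)$ which has values in this orbit and is prescribed on $F$. We have $H^0(E(W)(-F))=0$. Indeed, the leading term along $F$ of a nonzero section would be a section of a semistable bundle of negative degree.

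For a family over $T$, the sections of $E(W)$ form a linear space over $T$. Its restriction map to $T\times H^0(F,\Gamma(W))$ is injective on fibres, hence a closed embedding. The two conditions on the section are closed. $\Box$

\medskip
In the next two lemmas $(w,\zeta)$ are coordinates centred at a point $x\in S$. If $x\in F$, we take $F=\{w=0\}$ and use a smooth frame of $Q$ which is flat along $F$. Write $A^{0,1}=\alpha\,d\bar w+\beta\,d\bar\zeta$. Over $\{\rho<|w|<2\rho\}$ the $L^p$-means of $\alpha$ and $\nabla_\zeta\alpha$ are $O(\rho^{\delta-1})$, and that of $\beta$ is $O(\rho^\delta)$. We integrate one variable at a time, as in \cite{DK}, Section 2.2.

\begin{lemma}\label{frames}
For $A$ near a given point of $\cA$ there are continuous $G$-frames $e(A)$ on a fixed neighbourhood of $x$, depending holomorphically on $A$. If $A$ is integrable, then $\db_Ae(A)=0$ off $F$, and the same holds for points $A$ with values in an Artin ring. The frame depends only on $A$ near $x$, continuously for the $\cW^1$-norm there.
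\end{lemma}

\pf Fix $q\in(2,p]$ with $q(1-\delta)<2$. Then $\alpha$, $\nabla_\zeta\alpha$ and $\beta$ lie in $L^q$ of a bidisc $D_w\times D_\zeta$.

Let $\mathfrak h$ be a closed Lie subalgebra of a complex Banach algebra. The Cauchy transform $\mathcal C:L^q(D,\mathfrak h)\to C^0(\bar D,\mathfrak h)$ is bounded. The holomorphic map $f\mapsto-\db(e^{\mathcal Cf})e^{-\mathcal Cf}$ on $L^q(D,\mathfrak h)$ has derivative $-1$ at zero. Inverting it, we obtain for small $a\in L^q(D,\mathfrak h)$ a continuous solution $g=\Sigma(a)$ of $\db g+ag=0$. It has values in $\exp\mathfrak h$ and is holomorphic in $a$.

By Morrey's embedding in the variable $\zeta$,
\[ \alpha\in W^{1,q}(D_\zeta,L^q(D_w))\subset C^0(\bar D_\zeta,L^q(D_w)). \]
Since $q>2$, rescaling $w$ makes $\alpha(\cdot,\zeta)$ uniformly small. Put $g_1(\cdot,\zeta)=\Sigma(\alpha(\cdot,\zeta))$. Then $g_1\in W^{1,q}(D_\zeta,C^0(\bar D_w))$, and
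\[ \beta'=g_1^{-1}(\partial_{\bar\zeta}g_1+\beta g_1)\in L^q,\qquad
\partial_{\bar w}\beta'=g_1^{-1}\left(\partial_{\bar w}\beta-\partial_{\bar\zeta}\alpha+[\alpha,\beta]\right)g_1
\quad\mbox{off }F. \]
For integrable $A$ and almost all $\zeta$, the function $\beta'(\cdot,\zeta)$ is thus holomorphic on the punctured disc. Being square integrable, it is holomorphic on $D_w$.

Now let $\mathfrak h$ consist of the continuous $\mathfrak g$-valued functions on a smaller closed disc which are holomorphic inside. Let $\Pi:L^q(D_w,\mathfrak g)\to\mathfrak h$ be the Bergman projection followed by restriction. After rescaling $\zeta$ we can form $g_2=\Sigma(\Pi\beta')$ in the variable $\zeta$. Put $e(A)=g_1g_2$. For integrable $A$ we have $\Pi\beta'=\beta'$, and hence $\db_Ae(A)=0$. Over an Artin ring $R$ the same computation applies to $\mathfrak g\otimes R$. $\Box$

\begin{lemma}\label{decay}
Let $s$ be a continuous section of an associated vector bundle near $x\in F$, with $\db_As=0$ off $F$. Then $s(0,\zeta)$ is holomorphic, and $s-s(0,\zeta)$ is of class $\cW^2$ near $x$. This also holds over Artin rings.
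\end{lemma}

\pf Averaging $\partial_{\bar\zeta}s=-\beta s$ over $\rho<|w|<2\rho$ and letting $\rho\to0$ gives the first claim. By Morrey's embedding in $\zeta$, the $L^p$-mean of $\alpha(\cdot,\zeta)$ over this annulus is $O(\rho^{\delta-1})$, uniformly in $\zeta$. The Cauchy--Pompeiu formula for $\partial_{\bar w}s=-\alpha s$ and H\"older's inequality on dyadic annuli give
\[ |s(w,\zeta)-s(0,\zeta)|\le C|w|+C\int\frac{|w|\,|\alpha(y,\zeta)|}{|y|\,|y-w|}\,d^2y\le C'|w|^\delta .\]
In the charts $B_y$ we now apply the interior estimates for $\db$ to the equation $\db(s-s(0,\zeta))=-A^{0,1}s$. They give the bound $O(r^\delta)$ first in $W^{1,2p}$ and then in $W^{2,p}$. Over an Artin ring $R$, tensor the bundle with $R$. $\Box$

\subsection{The isomorphism of moduli spaces}

We use the following fact about a germ $T$ of a complex space. A holomorphic map from $T$ to a Banach space factors through a closed subspace, or a submanifold, as soon as its restrictions to all Artin subspaces of $T$ do. To see this for a subspace, replace the map by its Grauert remainder modulo the ideal of $T$. By Krull's intersection theorem, every functional vanishing on the subspace annihilates this remainder. The case of a submanifold follows in a chart.

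\begin{proposition}\label{hol}
Let $T$ be a germ of a complex space. Holomorphic maps $A:T\to\cA$ with $\Theta_A^{0,2}=0$, for all $Q$ and modulo holomorphic maps $T\to\cG^c$, correspond naturally and bijectively to holomorphic maps $T\to\cM_G$.
\end{proposition}

\pf Cover $S$ by the domains of frames $e_j(A)$ from Lemma \ref{frames}. Over each Artin subspace of $T$ the functions $e_j^{-1}e_k$ are continuous and holomorphic off $F$, hence holomorphic. By the fact above they are holomorphic in $T$ and $S$ jointly. They define a family $E_A$ of $G$-bundles with underlying continuous bundle $Q\times_KG$. By Lemma \ref{decay}, the identification $Q|_F=\Gamma$ is a holomorphic framing. In the same way, a map $T\to\cG^c$ induces an isomorphism of framed families.

Conversely, let $g:E_A\to E_B$ be a framed isomorphism. Then $A$ and $B$ belong to the same $Q$. We apply Lemma \ref{decay} to the operator
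\[ D_\tau f=\db_{B(\tau)}\circ f-f\circ\db_{A(\tau)},\qquad\tau\in T. \]
It shows that over each Artin subspace $g$ is a point of $\cG^c$. By Theorem \ref{orbit} we may then assume that $A(0)=B(0)$ is an instanton $A_0$. In this case $J=\Delta_{A_0}^{-1}\,i\Lambda\partial_{A_0}$ is a bounded left inverse of $D_0:\cW^2\to\cW^1$. The equation $D_\tau g=0$ gives
\[ g=1-(JD_\tau)^{-1}J(D_\tau1) \]
over all Artin subspaces. The right hand side is a holomorphic map $T\to1+\cW^2$. By the fact above it has values in $\cG^c$ and carries $A$ to $B$.

Finally let $E_\tau$ be a family of framed $G$-bundles. Locally on $S$ choose holomorphic framed isomorphisms $\iota_j:E_0\to E_\tau$ which equal the identity at $\tau=0$. With a partition of unity form the linear isomorphism $\sum\chi_j\iota_j$. Write it as $\iota_je^{x_j}e^y$, where $x_j$ and $y$ are small and have values in $\mathfrak g$ and in a $G$-invariant complement of $\mathfrak g$ in $\mathfrak{gl}_N$. By uniqueness $y$ does not depend on $j$. So $\iota=\iota_je^{x_j}$ is a smooth framed $G$-isomorphism, holomorphic in $\tau$. Choose a reduction of $E_0$ to $K$ extending the one on $F$. Then $\iota^*\db_{E_\tau}$ is the required map $T\to\cA$. $\Box$

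\begin{theorem}\label{main}
For every admissible $\omega$, the assignment $A\mapsto E_A$ is an isomorphism from $\cI_\omega$ to the functor represented by the real-analytic space underlying $\cM_G$. In particular, $\cI_\omega$ does not depend on $p$ and $\delta$. Locally on $\cM_G$ the inverse is given by connections which are real-analytic in the framed bundle and in $\omega\in L^\infty$ jointly.
\end{theorem}

\pf The objects on both sides have no automorphisms, so it suffices to consider a real-analytic germ $T$. We have $\Theta^{0,2}_{gA}=g\Theta_A^{0,2}g^{-1}$. Hence, by Theorem \ref{orbit}, every real-analytic family of integrable connections is carried to a family of instantons by a real-analytic map $T\to\cG^c$.

Suppose that two families $A,A'$ of instantons are related by $g=e^\xi u$, with $\xi$ Hermitian and $u$ unitary. Then $(\xi,uA)$ and $(0,A')$ have the same image under the isomorphism of Theorem \ref{orbit}, so $\xi=0$. Thus $\cI_\omega(T)$ is the set of real-analytic families of integrable connections modulo $\cG^c$.

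Real-analytic maps from $T$ to a complex space, or to a complex Banach manifold, are the same as holomorphic maps from the complexification of $T$. So Proposition \ref{hol} identifies $\cI_\omega(T)$ with the set of real-analytic maps $T\to\cM_G$. The last assertion follows by applying Theorem \ref{orbit} to the family of connections obtained from the universal bundle. $\Box$

\subsection{Ideal instantons}

In this subsection $K=U(N)$, unless stated otherwise. We fix $c$ and write $\fM=\fM(c)$. An {\it ideal instanton} is a pair $(A,Z)$ of a framed instanton, up to isomorphism, and an effective $0$-cycle on $X$, with $\mathrm{ch}(E_A)-[Z]=c$. It defines a positive measure on $S$,
\[ \nu(A,Z)=\frac1{8\pi^2}\tr(\Theta_A\wedge\Theta_A)+\delta_Z .\]
We say that $(A_i,Z_i)$ converges to $(A,Z)$ if two conditions hold. First, the measures converge weakly. Second, there are unitary framed isomorphisms $u_i$ of class $\cW^2$, defined on any given compact subset of $S\setminus\supp Z$ for large $i$, with $u_i^*A_i\to A$ in $\cW^1$ over each such subset. The sequentially closed sets define the Uhlenbeck topology on the set $\bar\cI_\omega(c)$ of ideal instantons.

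Theorem \ref{main} gives a surjective map
\[ \Phi:\fM\longrightarrow\bar\cI_\omega(c),\qquad
E\longmapsto\left(\mbox{instanton of }E^{\vee\vee},\ \mbox{cycle of }E^{\vee\vee}/E\right). \]
We show that it is continuous and proper. The plan is that of J.~Li \cite{Li}, but the estimates come from the maximum principle.

Let $B\subset S$ be a closed coordinate ball. For a torsion free sheaf $E$ which is locally free along $\partial B$, and a continuous frame $f$ on $\partial B$, put
\[ n(E,f)=c_2(E^{\vee\vee},f)[B,\partial B]+\mathrm{length}_B(E^{\vee\vee}/E). \]

\begin{lemma}\label{chern}
Let $E_i\to E_0$ be torsion free members of a flat family, with $E_0$ locally free along $\partial B$. If frames $f_i$ on $\partial B$ converge to a frame $f_0$, then $n(E_i,f_i)=n(E_0,f_0)$ for large $i$.
\end{lemma}

\pf Near $\{E_0\}\times B$ the family has a resolution $0\to\mathcal K\to\cO^b\to\cE\to0$. Here $\mathcal K$ is locally free, because $E_0$ has homological dimension at most one. By flatness this restricts to a resolution of each $E_i$. A lift of $f_i$ gives an isomorphism $\mathcal K_i\oplus\CC^N\to\CC^b$ over $\partial B$, hence a class in $K^0(B,\partial B)$. By homotopy invariance this class is eventually equal to the one for $E_0$. By additivity, its $-\mathrm{ch}_2$ is $n(E_i,f_i)$. $\Box$

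\begin{proposition}\label{cont}
If $E_i\to E_0$ in $\fM$, then $\Phi(E_i)\to\Phi(E_0)$.
\end{proposition}

\pf Write $\Phi(E_i)=(A_i,Z_i)$, and let $H_i$ be the corresponding metric on $E_i^{\vee\vee}$. Choose disjoint charts $\{|z|<2\}$ centred at the points of $Y=\supp Z_0$. Let $B_a$ be the union of their balls of radius $a$.

As in Proposition \ref{hol}, we trivialise the universal sheaf $\cE$ smoothly near $\{E_0\}\times(S\setminus Y)$, respecting the framing. This gives isomorphisms $\iota_i:E_0\to E_i$ over an exhaustion of $S\setminus Y$. Let $A'_i$ be the Chern connection of $(\iota_i^*\db_{E_i},H_0)$, and put
\[ h_i=H_0^{-1}\iota_i^*H_i,\qquad\sigma_i=\log(\tr h_i/N),\qquad\varphi_i=|m(A_i')| .\]
Outside any fixed $B_\varepsilon$ we have $A_i'\to A_0$ in $\cW^1$ and $\varphi_i\to0$ in $\cW^0$. By (\ref{simpson}), $L\sigma_i\ge-\varphi_i$.

{\it Uniform convergence.} We have $L\log|z|\ge c|z|^{-2}$, hence $L|z|^{-\gamma}\le0$ for a small $\gamma>0$. Let $v_0=\chi|z|^{-\gamma}$, where $\chi\ge0$ is supported in $B_2$ and equals $1$ on $B_1$. Solve $Lv_1=-\max(Lv_0,0)$ in $\cW^2$. Then $v_1\ge0$ by Lemma \ref{max}. So $v=v_0+v_1$ satisfies
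\[ v\ge0,\qquad Lv\le0\ \mbox{ on }X\setminus Y,\qquad v\ge|z|^{-\gamma}\ \mbox{ on }B_1 .\]

Put $\lambda_i=\max(0,\max_{\partial B_1}\sigma_i)$. Choose finitely many sections $s_j$ generating $\cE$ near $\{E_0\}\times\bar B_1$. Since $m(A_i)=0$, the function $f_i=\sum_j|s_j|^2_{H_i}$ satisfies $Lf_i\ge0$ on all of $B_1$. By Lemma \ref{local}(b), $f_i\le Ce^{\lambda_i}$ on $B_1$.

The sheaf $E_0^{\vee\vee}/E_0$ is annihilated by the $l$-th power of the ideal of $Y$, for some $l$. Hence the matrix formed by the $s_j$ in $E_0$ has smallest singular value at least $c|z|^l$. For fixed $\varepsilon$ and large $i$ it follows that $f_i\ge c\,\varepsilon^{2l}\tr h_i$ on $\partial B_\varepsilon$. Thus
\[ \sigma_i\le k_i:=\lambda_i+C+2l\log(1/\varepsilon)\quad\mbox{on }\partial B_\varepsilon, \]
with $C>0$ independent of $\varepsilon$. We apply Lemma \ref{max} to the positive part of $\sigma_i-k_i\varepsilon^\gamma v$, extended by zero over $B_\varepsilon$. For $i\to\infty$ this gives
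\[ \sigma_i\le\left(\lambda_i+C+2l\log(1/\varepsilon)\right)\varepsilon^\gamma v+o(1)\quad\mbox{on }X\setminus B_\varepsilon .\]
Evaluating on $\partial B_1$ for one small $\varepsilon$ shows that the $\lambda_i$ are bounded. Letting $\varepsilon\to0$ then gives $\limsup\sigma_i\le0$, uniformly outside any neighbourhood of $Y$.

The metrics $\det H_i$ define the $U(1)$-instantons of the family of framed line bundles $\det\cE$. So $\det h_i\to1$ uniformly there, by Theorem \ref{main}. The inequality of the arithmetic and geometric means now shows that $\eta_i=h_i-1$ tends to zero uniformly outside any neighbourhood of $Y$.

{\it Convergence of the connections.} Cutting off $A_i'-A_0$ close to $Y$, we can apply Proposition \ref{inv} to $A'_i$ with a uniform constant. In a chart away from $Y$, let $y(a)$ be the $W^{2,p}$-norm of $\eta_i$ on the ball of radius $a$. We multiply $\eta_i$ by a cutoff between radii $a<b$ and use (\ref{quad}) and (\ref{GN}). For large $i$ this gives
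\[ y(a)\le\tfrac12y(b)+C(b-a)^{-2}\left(\sup|\eta_i|+\|\varphi_i\|_{L^p}\right). \]
The usual iteration over the radii shows that $\eta_i\to0$ in $W^{2,p}_{loc}(X\setminus Y)$. Next let $\chi$ vanish near $Y$ and equal $1$ outside $B_\varepsilon$. The same estimates give
\[ \|\chi\eta_i\|_2\le C\sup|\chi\eta_i|\cdot\|\chi\eta_i\|_2+o(1), \]
so $\|\chi\eta_i\|_2\to0$. Therefore $u_i=\iota_ih_i^{-1/2}$ are unitary isomorphisms with $u_i^*A_i\to A_0$ as required.

{\it Convergence of the measures.} They converge away from $Y$ by the last step. Near $x\in Y$ take a unitary frame $f$ of $E_0^{\vee\vee}$ and a cutoff $\chi$ equal to $1$ near $x$. Let $a_i$ be the connection form of $A_i$ in the frame $u_if$, on a shell containing $\supp d\chi$. By Chern--Weil theory,
\[ \int\chi\,d\nu(A_i,Z_i)=n(E_i,u_if)-\frac1{8\pi^2}\int d\chi\wedge\tr\left(a_i\wedge da_i+\tfrac23a_i^3\right). \]
By Lemma \ref{chern} this tends to the same expression for $E_0$. $\Box$

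\begin{proposition}\label{proper}
If $\Phi(E_i)\to(A,Z)$, then a subsequence of the $E_i$ converges in $\fM$ to a point of $\Phi^{-1}(A,Z)$.
\end{proposition}

\pf Put $\Phi(E_i)=(A_i,Z_i)$, $V=E_A$ and $l=\deg Z$. The points of $Z_i$ can accumulate only on $\supp Z$, since the limit measure has no other atoms. Let $B_1\subset B_2$ be unions of small balls about $\supp Z$. Choose a very ample $\cO(1)$ and $n$ so large that all sheaves in $\fM$ and $V$ are $n$-regular, and that $H^0(V(n))$ maps onto every quotient of $V(n)$ of length $l+1$. Then $b=h^0(E_i(n))$ equals $h^0(V(n))-l$.

Take bases of $H^0(E_i(n))$ which are orthonormal in $L^2(S\setminus B_1)$, for the instanton metrics and a smooth volume form on $S$. By Lemma \ref{frames}, the connections $u_i^*A_i$ have uniformly convergent holomorphic frames near each point outside $\supp Z$. So the sections are uniformly bounded on $S\setminus B_2$ by the mean value inequality, and then on $B_2$ by Lemma \ref{local}(b). By the theorems of Montel and Hartogs, a subsequence converges off $\supp Z$ to $b$ orthonormal sections of $V(n)$. Let $E'\subset V$ be the subsheaf which they generate.

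The sheaf $V/E'$ has finite length at most $l$. Otherwise it would have a quotient of length $l+1$, and our sections would span a subspace of codimension at least $l+1$.

After passing to a subsequence, the quotients $\cO(-n)^b\to E_i$ converge in the Quot scheme to a quotient $E_\infty$. By flatness, local sections of its kernel are limits of local sections of the kernels for $E_i$. Hence $\cO(-n)^b\to V$ factors through a surjection $E_\infty\to E'$. For large $k$ we have
\[ \chi(E_\infty(k))=\chi(V(k))-l\le\chi(E'(k)). \]
So $E_\infty=E'$. In particular $E_\infty$ is torsion free with double dual $V$.

Let $x\notin\supp Z$, and let $f$ be a frame of $V$ on a small ball about $x$. For large $i$, $u_if$ is a frame of $E_i$ on the whole ball, so $n(E_i,u_if)=0$. On the boundary these frames converge to $f$. Lemma \ref{chern} shows that $V/E_\infty$ vanishes at $x$.

Thus $E_\infty=V$ near $F$, and $E_\infty$ is framed. The maps $\cO_F(-n)^b\to\Gamma$ given by the framings converge, because the sections converge uniformly on $F$. Hence $E_i\to E_\infty$ in $\fM$. We have $\Phi(E_\infty)=(A,Z')$ for some $Z'$, and $\nu(A,Z')=\nu(A,Z)$ by Proposition \ref{cont}. So $Z'=Z$. $\Box$

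\begin{theorem}\label{uhl}
Let $\omega$ be admissible.

(a) The map $\Phi$ is continuous, proper and surjective. It induces a homeomorphism
\[ \fM(c)/\!\sim\ \longrightarrow\ \bar\cI_\omega(c), \]
where two sheaves are equivalent if they have the same framed double dual and the same cycle. The space $\bar\cI_\omega(c)$ is locally compact, metrisable and independent of $\omega$.

(b) For every compact $K\subset U(N)$, the isomorphism of Theorem \ref{main} is a homeomorphism for the quotient topology on instantons. The closure of the $K$-instantons in $\bar\cI_\omega(c)$ is the image of the closure of $\cM_G\cap\fM(c)$.
\end{theorem}

\pf By Proposition \ref{cont} the map $\Phi$ is continuous. By Proposition \ref{proper} it is closed and has compact fibres. Such a surjection is a quotient map, and it preserves local compactness and metrisability. This proves (a).

For (b), the map from $\cM_G$ to instantons is continuous by Theorem \ref{main}. If $A_i\to A$ in $\cA$, then the associated framed vector bundles converge, by Proposition \ref{proper} with $Z=0$. By Lemma \ref{rep} the $G$-bundles converge too. The last assertion holds because $\Phi$ is continuous and closed. $\Box$

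\medskip
{\it Remark.} For a line in $\PP^2$, the projective morphism from $\fM(c)$ onto the affine ADHM variety has the same fibres as $\Phi$ (see \cite{NY}, Section 2). So this variety is the Uhlenbeck completion for every measurable Hermitian metric on $\CC^2$ which is uniformly equivalent to the Euclidean one.

\subsection{The twistor case and the bound on the distortion}

Let now $S$ be obtained from $\PP^2$ by blowing up points off a line $F$, so that $\Gamma$ is trivial. Near $F$ the metric $\omega_0$ is uniformly equivalent to $|dz|^2/|z|^2$ on $\CC^2$. In this case the decay in our definition of framed instantons follows from finite energy. The regularity argument is of the kind used in \cite{DS}.

\begin{proposition}\label{energy}
Let $\omega$ be admissible. Every anti-self-dual $K$-connection on $X$ of class $W^{1,p}_{loc}$ with square integrable curvature is gauge equivalent to a framed instanton.
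\end{proposition}

\pf By inversion the end of $X$ becomes a punctured ball in $\mathbb R^4$. There the equation reads $\Theta^+=\mu(\Theta^-)$ with $\|\mu\|_{L^\infty}<1$. By Uhlenbeck \cite{Uh}, a connection with $L^2$-curvature on a punctured four-ball is gauge equivalent, on a smaller ball, to a form $a\in W^{1,2}$ with $d^*a=0$. Extend $a$ and $\mu$ by zero outside a small ball, and consider
\[ Db=\left(d^*b,\ (db+a\wedge b)^+-\mu(db+a\wedge b)^-\right). \]
On $\mathbb R^4$ we have $\|d^+b\|_{L^2}=\|d^-b\|_{L^2}$, and $\|a\|_{L^4}$ is as small as we wish. As in Lemma \ref{local}, one and the same Neumann series inverts
\[ D:\{b\in L^{4q/(4-q)}:\nabla b\in L^q\}\longrightarrow L^q \]
for $q=2$ and for some $q\in(2,p]$. For a cutoff $\chi$ supported in the ball, $D(\chi a)$ lies in $L^4$ and has compact support. Hence $\chi a\in W^{1,q}$.

Rescaling dyadic shells shows that $a$ is of class $\cW^1$, for the exponent $q$ and any weight $\delta\le2-4/q$. We extend the bundle over $F$ by means of this gauge. By Theorem \ref{main} the choice of exponent and weight is immaterial. $\Box$

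\medskip
{\it Remark.} Let $S$ be a surface of degree one in a twistor space, containing the fibre $F$. The pullback of the conformal structure to $X$ is Hermitian. Near $F$ we have $\pi(w,\zeta)=\ell_\zeta(w)+O(|w|^2)$, where the real planes $\ell_\zeta(\CC)$ form a Hopf fibration of $T_{\pi(F)}M$. So the distortion is bounded. The bundle $E_A$ is the restriction to $S$ of the Penrose--Ward transform of $A$. Thus Theorem \ref{main} for $K=U(N)$ gives the isomorphism of \cite{Ma}. For every $K$ the moduli space is smooth in this case. Indeed, $H^2(\ad E(-F))$ is dual to $H^0(\ad E\otimes K_S(F))$, which vanishes by the argument of Lemma \ref{rep}.

\medskip
It remains to see that boundedness of the distortion cannot be replaced by any unbounded rate of growth. Let $S=\PP^2$ and $\ell=\log|z|^2$. For a smooth positive function $q$, let $\omega_q$ be a smooth Hermitian metric on $\CC^2$ which outside a ball equals
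\[ q(\ell)\,i\partial\ell\wedge\db\ell+i\partial\db\ell .\]
For $q=1$ this is conformal to the Euclidean metric. For $q\le1$ the ratio of its Euclidean eigenvalues is $1/q$.

\begin{proposition}\label{sharp}
There is a framed $SL_2$-bundle $E$ on $\PP^2$ with the following property. If $q(\ell)\to0$ as $\ell\to\infty$, then $E|_{\CC^2}$ has no metric $H$ whose Chern connection is anti-self-dual for $\omega_q$ and which satisfies $H=1+O(r^\delta)$ along the framing, for any $\delta>0$. If $q=1/\ell$, there is not even a bounded metric with anti-self-dual Chern connection.
\end{proposition}

\pf Take a locally free extension $0\to\cO\to E\to\mathcal J_0\to0$, where $\mathcal J_0$ is the ideal of the origin. It is trivial on $F$, and it has a section $s$ vanishing only at the origin. Suppose that $H$ exists. It is smooth on $\CC^2$ by elliptic regularity. The function $f=|s|_H^2$ is nonconstant and satisfies $Lf\ge0$. For a function $u(\ell)$ and large $\ell$, $Lu$ is a positive multiple of $u''+qu'$.

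In the first case normalise $s$ so that $f=1+O(e^{-\delta\ell/2})$. The strong maximum principle gives $f<1$ on $\CC^2$. Let $0<\beta<\delta/2$, and take $\ell_0$ so large that $q\le\beta$ for $\ell\ge\ell_0$. Then $Le^{-\beta\ell}\ge0$ there. For small $\varepsilon>0$, the function $f+\varepsilon e^{-\beta\ell}$ is at most $1$ on $\{\ell=\ell_0\}$ and tends to $1$ at infinity. Hence $1-f\ge\varepsilon e^{-\beta\ell}$ for $\ell\ge\ell_0$, which contradicts the assumed decay.

In the second case $L\log\ell=0$ for $\ell\ge\ell_0$. Apply the maximum principle to $f-\varepsilon\log(\ell/\ell_0)$ and let $\varepsilon\to0$. The bounded function $f$ then attains its supremum on $\{\ell\le\ell_0\}$. So it is constant, a contradiction. $\Box$

\medskip
{\it Remark.} The hypothesis $F^2>0$ cannot be omitted either. For a fibre $F$ of $\PP^1\times\PP^1$, the bundle $\cO(F)$ is trivial on $F$. Its canonical section vanishes on $F$, so by the maximum principle it comes from no framed instanton.

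\begin{thebibliography}{99}
\bibitem{AB} L. Ahlfors, L. Bers: Riemann's mapping theorem for variable metrics. Ann. of Math. 72 (1960).
\bibitem{Ba} S. Bando: Einstein--Hermitian metrics on non-compact K\"ahler manifolds. In: Einstein metrics and Yang--Mills connections, Dekker 1993.
\bibitem{BM} U. Bruzzo, D. Markushevich: Moduli of framed sheaves on projective surfaces. Doc. Math. 16 (2011), arXiv:0906.1436.
\bibitem{BMT} U. Bruzzo, D. Markushevich, A. Tikhomirov: Uhlenbeck--Donaldson compactification for framed sheaves on projective surfaces. Math. Z. 275 (2013), arXiv:1009.0856.
\bibitem{Bu} N. Buchdahl: Instantons on $n\CC\PP_2$. J. Diff. Geom. 37 (1993).
\bibitem{BTT} N. Buchdahl, A. Teleman, M. Toma: A continuity theorem for families of sheaves on complex surfaces. J. Topol. 10 (2017).
\bibitem{D1} S. Donaldson: Instantons and geometric invariant theory. Comm. Math. Phys. 93 (1984).
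\bibitem{D2} S. Donaldson: Boundary value problems for Yang--Mills fields. J. Geom. Phys. 8 (1992).
\bibitem{DK} S. Donaldson, P. Kronheimer: The geometry of four-manifolds. Oxford 1990.
\bibitem{DS} S. Donaldson, D. Sullivan: Quasiconformal 4-manifolds. Acta Math. 163 (1989).
\bibitem{ES} P. Eyssidieux, F. Sala: Instantons and framed sheaves on K\"ahler Deligne--Mumford stacks. arXiv:1404.3504.
\bibitem{GSTW} D. Greb, B. Sibley, M. Toma, R. Wentworth: Complex algebraic compactifications of the moduli space of Hermitian--Yang--Mills connections on a projective manifold. arXiv:1810.00025.
\bibitem{Ki} A. King: Instantons and holomorphic bundles on the blown-up plane. Thesis, Oxford 1989.
\bibitem{Li} J. Li: Algebraic geometric interpretation of Donaldson's polynomial invariants. J. Diff. Geom. 37 (1993).
\bibitem{LiT} X. Li, G. Tian: Compactification of parabolic Hermitian--Einstein moduli spaces on complex surfaces. arXiv:2610.38958.
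\bibitem{LT} M. L\"ubke, A. Teleman: The Kobayashi--Hitchin correspondence. World Scientific 1995.
\bibitem{Ma} A. Matuschke: On framed instanton bundles and their deformations. arXiv:alg-geom/9611001.
\bibitem{Mo} J. Morgan: Comparison of the Donaldson polynomial invariants with their algebro-geometric analogues. Topology 32 (1993).
\bibitem{NY} H. Nakajima, K. Yoshioka: Instanton counting on blowup I. Invent. Math. 162 (2005).
\bibitem{Si} C. Simpson: Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization. J. Amer. Math. Soc. 1 (1988).
\bibitem{Uh} K. Uhlenbeck: The Chern classes of Sobolev connections. Comm. Math. Phys. 101 (1985).
\end{thebibliography}

\end{document}
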